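\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}

\title{Intersecting--union families on two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many $k$-subsets of an $n$-set can be covered by two intersecting families. This is the intersecting--union problem on the levels $k$ and $n-k$. The classical candidates are two stars and the Frankl--F\"uredi construction by two majority families, which was recently shown to be optimal for $n=2k+1$. We prove that for $n\ge2k+2$ this construction is never optimal, unless it consists of two stars. We give a better construction and show, for all $n>2k$, that it is exactly optimal among all pairs of families generated on disjoint sets, and among all pairs in which one family is a majority family. Optimality among arbitrary pairs remains open. The proofs use generating sets, profile vectors, and a random shift of the boundary between two blocks.
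\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, $k$ and $c$ are positive integers, $n=2k+c$, and $[n]=\{1,\ldots,n\}$. A family is \emph{intersecting} if any two of its members, equal or not, share a point. It is \emph{intersecting--union}, or \emph{IU}, if in addition no two members have union $[n]$. If complementary pairs are exempt from both requirements, the family is \emph{weakly IU}. Huang, Kupavskii and Tian~\cite{HKT} proved Gronau's conjecture that for $n\ge9$ the exemption does not change the maximum size $2^{n-2}$.

On two complementary levels the two notions are very different. Take $\A,\B\subseteq\binom{[n]}k$, and form the family consisting of the members of $\A$ and the complements of the members of $\B$. It is weakly IU exactly when $\A$ and $\B$ are intersecting. The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} then gives the sharp bound $2\binom{n-1}{k-1}$. It is IU exactly when, moreover, $\A\cap\B=\varnothing$. So the IU problem on these levels is to minimize
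\[
u(\A,\B)=\binom nk-|\A\cup\B|
\]
over all pairs of intersecting families of $k$-sets. Equivalently, one looks for a largest induced bipartite subgraph of the Kneser graph. We call a minimizing pair \emph{optimal}.

The question goes back to Erd\H{o}s; see \cite{FF,EL,Odd} for its history. Two stars leave $\binom{n-2}k$ sets uncovered. Frankl and F\"uredi~\cite{FF} proved that they are optimal for $n>(3+\sqrt5)k/2$, and Ellis and Lifshitz~\cite{EL} did so for $c\ge Ck^{2/3}$. For small $c$ one can do better. Given $R\subseteq[n]$ of odd size, define the \emph{majority family}
\[
\M(R)=\Bigl\{F\in\tbinom{[n]}k:|F\cap R|>|R|/2\Bigr\}.
\]
A star is the case $|R|=1$. Frankl and F\"uredi observed that two majority families on disjoint sets beat two stars when $c$ is at most a small multiple of $\sqrt k$. The case $c=1$ was recently solved in~\cite{Odd}, and there such a pair is optimal.

Our construction is as follows. Let $0\le b\le k-1$, and let $R\subseteq[n]\setminus\{1\}$ have size $2b+1$. Put $\B_b=\M(R)$ and
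\begin{equation}\label{eq:construction}
\A_b=\Bigl\{F\in\tbinom{[n]}k:|F\cap R|\le b-c\Bigr\}\cup
\Bigl\{F\in\tbinom{[n]}k:1\in F,\ |F\cap R|\le b\Bigr\}.
\end{equation}
The family $\A_b$ is intersecting. Two sets of the second kind share the point $1$. A set of the first kind and any member of $\A_b$ have at least $(k-b+c)+(k-b)>n-|R|$ points outside $R$ in total, so they meet there. The uncovered sets are those with $1\notin F$ and $b-c<|F\cap R|\le b$. Their number is
\begin{equation}\label{eq:U}
U_b=\sum_{j=b-c+1}^{b}\binom{2b+1}{j}\binom{n-2b-2}{k-j},
\end{equation}
where binomial coefficients outside the usual range are zero. For $b=0$ we recover the value $U_0=\binom{n-2}k$ of two stars.

We call $(\A,\B)$ a \emph{product pair} if there are a partition $[n]=L\cup R$ into nonempty sets and intersecting families $\G\subseteq2^L$, $\H\subseteq2^R$ with
\[
\A=\Bigl\{F\in\tbinom{[n]}k:F\cap L\in\G\Bigr\},\qquad
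\B=\Bigl\{F\in\tbinom{[n]}k:F\cap R\in\H\Bigr\}.
\]
These are the analogues of the product constructions for IU families in the whole cube; cf.~\cite{CFW}. All the pairs mentioned above are product pairs.

\begin{theorem}\label{thm:main}
Let $n=2k+c$, and let $\A,\B\subseteq\binom{[n]}k$ be intersecting.
\begin{enumerate}
\item If $\B=\M(R)$ with $|R|=2b+1\le2k-1$, then $u(\A,\B)\ge U_b$.
\item If $(\A,\B)$ is a product pair, then $u(\A,\B)\ge\min_{0\le b\le k-1}U_b$.
\end{enumerate}
Both bounds are attained by the pairs $(\A_b,\B_b)$.
\end{theorem}

It follows that the answer for $c=1$ does not extend to any larger $c$.

\begin{theorem}\label{thm:never}
Let $n=2k+c$.
\begin{enumerate}
\item Let $c\ge2$, and let $P,R\subseteq[n]$ be disjoint sets of odd size, not both singletons. Then $(\M(P),\M(R))$ is not optimal.
\item If $k$ is sufficiently large and $c\le0.51\sqrt k$, then two stars are not optimal.
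\end{enumerate}
\end{theorem}

Thus, for large $k$ and $2\le c\le0.51\sqrt k$, neither classical construction is optimal. The same happens already for $n=22$ and $k=10$, where
\[
U_4=\binom94\binom{12}6+\binom93\binom{12}7=182952<184756=U_0.
\]

We conjecture that the bound in Theorem~\ref{thm:main}(ii) holds for every pair of intersecting families. We have not been able to prove this, so our results fall short of a full solution of Erd\H{o}s's problem. They reduce it to the statement that some optimal pair is a product pair.

\subsection{Proof sketch}\label{sec:sketch}
For Theorem~\ref{thm:main}(i), we make $\A$ independent of the points of $R$, one point at a time. This is a weighted form of the generating set method of Ahlswede and Khachatrian~\cite{AK1}. The remaining problem on $[n]\setminus R$ is solved by pairing complementary levels.

For (ii), the number of uncovered sets is an affine function of the profile of each factor. The profile theorem of Erd\H{o}s, Frankl and Katona~\cite{EFK} therefore replaces each factor by a family described by a single threshold. We then move one point from $R$ to $L$ and change both thresholds at random. The two changes can be coupled so that the expected number of uncovered sets does not increase. We repeat this until one family is a majority family, and apply (i). This step is close in spirit to the pushing--pulling method~\cite{AK2} and to the random projections of Kupavskii and Shubin~\cite{KS}.

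Section~\ref{sec:majority} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:profiles} gives the reduction to thresholds, and Section~\ref{sec:product} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:never} is proved in Section~\ref{sec:comparison}.

\section{One majority family}\label{sec:majority}
We recall some standard facts. A maximal intersecting family on a nonempty $m$-set is closed under taking supersets and contains exactly one set from each complementary pair. In particular, it has $2^{m-1}$ members. By the Erd\H{o}s--Ko--Rado theorem, an intersecting family has at most $\binom{m-1}{i-1}$ members of size $i$ for $1\le i\le m/2$. If $i<m/2$, equality holds only when these members are all the $i$-sets through one point~\cite{HM}.

A family $\G\subseteq2^{[m]}$ is \emph{shifted} if replacing a point of a member by a smaller point outside that member always gives a member. The shifting operations of~\cite{EKR} turn any intersecting family into a shifted intersecting family of the same size, and they change members only by such replacements. Hence they also preserve maximality.

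For integers $N\ge1$ and $s$, put
\[
\pi_N(s)=\min\{1,\max\{0,s/N\}\}.
\]
We will use twice that
\begin{equation}\label{eq:pi}
s+s'\le N\quad\Longrightarrow\quad\pi_N(s)+\pi_N(s')\le1.
\end{equation}
Indeed, either one summand is zero or the sum equals $(s+s')/N$.

Fix $0\le b\le k-1$. In this section, let
\[
h=k-b,\qquad \ell=n-2b-1=2h+c-1,\qquad L=[\ell],\qquad R=[n]\setminus L.
\]
A $k$-set lies outside $\M(R)$ exactly when it has at least $h$ points in $L$. Let $\chi(S)=1$ if $|S\cap L|\ge h$, and $\chi(S)=0$ otherwise. For $\ell\le m\le n$ and $\G\subseteq2^{[m]}$, define
\[
W_m(\G)=\sum_{S\in\G}\chi(S)\binom{n-m}{k-|S|}.
\]
This counts the $k$-sets $F\notin\M(R)$ with $F\cap[m]\in\G$.

\begin{lemma}\label{lem:extent}
Let $\ell<m\le n$, and let $\G\subseteq2^{[m]}$ be intersecting. There is an intersecting family $\G'\subseteq2^{[m-1]}$ with $W_{m-1}(\G')\ge W_m(\G)$.
\end{lemma}
\begin{proof}
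Neither adding members nor shifting decreases $W_m$, so we may take $\G$ maximal and shifted. Call $E\subseteq[m-1]$ \emph{pivotal} if $E\notin\G$ and $E\cup\{m\}\in\G$. By maximality, $E$ is pivotal if and only if $\overline E=[m-1]\setminus E$ is.

Disjoint pivotal sets $E,E'$ are complementary in $[m-1]$. Otherwise, take $j\in[m-1]\setminus(E\cup E')$. Shiftedness gives $E\cup\{j\}\in\G$, and this set misses $E'\cup\{m\}\in\G$.

Let $\G'$ consist of the members of $\G$ that omit $m$, together with one set from each complementary pair of pivotal sets. This family is intersecting. Two chosen pivotal sets meet by the preceding paragraph. A member of $\G$ omitting $m$ meets $E\cup\{m\}$, and hence $E$, for every pivotal $E$.

It remains to make the choices. Put $N=n-m+1$, and let $w(S)=\chi(S)\binom N{k-|S|}$ be the weight of $S\subseteq[m-1]$ in $W_{m-1}$. Since $m\notin L$, we have $\chi(S\cup\{m\})=\chi(S)$. If $S\in\G$, then $S$ and $S\cup\{m\}$ together contribute exactly $w(S)$ to $W_m(\G)$.

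For a pivotal pair $E,\overline E$, put $e=k-|E|$ and $\bar e=k-|\overline E|$. Then $e+\bar e=2k-m+1\le N$. For every integer $s$ we have $\binom{N-1}{s-1}=\pi_N(s)\binom Ns$. By \eqref{eq:pi}, the contribution of $E\cup\{m\}$ and $\overline E\cup\{m\}$ to $W_m(\G)$ is therefore
\[
\pi_N(e)\,w(E)+\pi_N(\bar e)\,w(\overline E)\le\max\{w(E),w(\overline E)\}.
\]
Choosing the heavier set in every pair proves the lemma.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $\G\subseteq2^L$ be maximal intersecting. At least $U_b$ of the $k$-sets $F$ satisfy $F\notin\M(R)$ and $F\cap L\notin\G$. If $c\ge2$ and there are exactly $U_b$, then the $h$-element members of $\G$ are all the $h$-subsets of $L$ through one point.
\end{lemma}
\begin{proof}
Let $g_i$ be the number of $i$-sets in $\G$, and put $\omega_i=\binom{2b+1}{k-i}$. The number in question is
\begin{equation}\label{eq:levels}
\sum_{i=h}^{\ell}\omega_i\Bigl(\binom\ell i-g_i\Bigr).
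\end{equation}
Since $k-h=b$, the sequence $\omega_i$ is nonincreasing for $i\ge h$.

Maximality gives $\binom\ell{\ell-i}-g_{\ell-i}=g_i$. For $h\le i<\ell/2$, the terms with indices $i$ and $\ell-i$ therefore sum to
\begin{equation}\label{eq:pair}
\omega_i\binom\ell i-(\omega_i-\omega_{\ell-i})g_i
\ge\omega_i\binom{\ell-1}i+\omega_{\ell-i}\binom{\ell-1}{\ell-i},
\end{equation}
where we used $g_i\le\binom{\ell-1}{i-1}$. If $\ell$ is even, the middle term equals $\omega_{\ell/2}\binom{\ell-1}{\ell/2}$. The terms with $i>\ell-h=h+c-1$ are nonnegative. Hence \eqref{eq:levels} is at least
\[
\sum_{i=h}^{h+c-1}\binom{2b+1}{k-i}\binom{\ell-1}i=U_b.
\]

If $c\ge2$, then $h<\ell/2$ and $\omega_h=\binom{2b+1}b>\binom{2b+1}{b-c+1}=\omega_{\ell-h}$. Equality in \eqref{eq:pair} for $i=h$ then forces $g_h=\binom{\ell-1}{h-1}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
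Relabel the points so that $R=[n]\setminus[\ell]$. We have $W_n(\A)=|\A\setminus\M(R)|$. Apply Lemma~\ref{lem:extent} for $m=n,\ldots,\ell+1$, and extend the result to a maximal intersecting family $\G\subseteq2^L$. Then $W_\ell(\G)\ge|\A\setminus\M(R)|$, so Lemma~\ref{lem:levels} gives $u(\A,\M(R))\ge U_b$.
\end{proof}

If $|R|>2k-1$, then $\M(R)$ is empty, and the Erd\H{o}s--Ko--Rado theorem gives
\begin{equation}\label{eq:empty}
u(\A,\varnothing)\ge\binom{n-1}k>U_0.
\end{equation}
Write $U=\min_{0\le b\le k-1}U_b$. We have shown that
\begin{equation}\label{eq:stop}
u(\A,\B)\ge U\quad\text{whenever $\A$ or $\B$ is a majority family.}
\end{equation}

\section{Profiles}\label{sec:profiles}
Let $X$ be a set of size $m\ge1$, let $x\in X$, and let $a$ be an integer with $0\le a\le(m-1)/2$. Define the \emph{truncated star}
\[
\T_a(X,x)=\{S\subseteq X:x\in S,\ |S|\ge a+1\}\cup\{S\subseteq X:x\notin S,\ |S|\ge m-a\}.
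\]
It is intersecting and contains one set from each complementary pair. For $a=0$ it is the star at $x$. For $2a=m-1$ it consists of all sets of size greater than $m/2$.

The \emph{profile} of a family on $X$ is the vector $(g_0,\ldots,g_m)$, where $g_i$ counts its $i$-element members. The next lemma is part of the description of intersecting profiles by Erd\H{o}s, Frankl and Katona~\cite{EFK}. We include the short proof.

\begin{lemma}\label{lem:profile}
The profile of a maximal intersecting family on $X$ is a convex combination of the profiles of the families $\T_a(X,x)$.
\end{lemma}
\begin{proof}
Put $d=\lfloor(m-1)/2\rfloor$. The profile of a maximal intersecting family is an affine function of $g_1,\ldots,g_d$, because $g_0=0$ and $g_i+g_{m-i}=\binom mi$. Set
\[
\theta_0=0,\qquad\theta_i=g_i\Big/\binom{m-1}{i-1}\quad(1\le i\le d),\qquad\theta_{d+1}=1.
\]
All these numbers lie in $[0,1]$. We claim that they are nondecreasing.

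Let $1\le i<d$ and $g_i>0$. Write $g_i=\binom y{m-i}$ with $y$ real and $m-i\le y\le m-1$. Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem~13.31]{Lovasz} says that $\binom yr$ sets of size $r$, where $y\ge r$, contain at least $\binom y{r-1}$ distinct sets of size $r-1$. Apply it to the complements of the $i$-element members. Since the family is closed under supersets,
\[
g_{i+1}\ge\binom y{m-i-1}=\frac{m-i}{y-m+i+1}\,g_i\ge\frac{m-i}i\,g_i.
\]
This says that $\theta_{i+1}\ge\theta_i$.

For $1\le i\le d$, the family $\T_a(X,x)$ has $\binom{m-1}{i-1}$ members of size $i$ if $a<i$, and none otherwise. The coefficients $\theta_{a+1}-\theta_a$, for $0\le a\le d$, thus give the required combination.
\end{proof}

If a product pair is defined by families $\G\subseteq2^L$ and $\H\subseteq2^R$ with profiles $(g_i)$ and $(h_j)$, then
\[
u(\A,\B)=\sum_{i+j=k}\Bigl(\binom{|L|}i-g_i\Bigr)\Bigl(\binom{|R|}j-h_j\Bigr).
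\]
Extending $\G$ and $\H$ to maximal intersecting families does not increase this sum. As the sum is affine in each profile, Lemma~\ref{lem:profile} lets us replace first $\G$ and then $\H$ by a truncated star, again without increasing it.

\section{Product pairs}\label{sec:product}
By Section~\ref{sec:profiles}, it suffices to consider the pairs defined by
\[
\G=\T_a([p+1],1),\qquad\H=\T_b([n]\setminus[p+1],n),
\]
where
\begin{equation}\label{eq:range}
p+q=n-2,\qquad0\le2a\le p,\qquad0\le2b\le q.
\end{equation}
Write $u(p,a,b)$ for the number of sets left uncovered by this pair.

A $k$-set $F$ has \emph{type} $xy$, where $x,y\in\{0,1\}$ indicate whether $1\in F$ and whether $n\in F$. Let $s=|F\cap\{2,\ldots,p+1\}|$. Then $F$ has $k-x-y-s$ points among $p+2,\ldots,n-1$. By the definition of truncated stars, $F$ is uncovered exactly when $\lambda_{xy}\le s<\mu_x$, where
\begin{equation}\label{eq:thresholds}
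\mu_1=a,\qquad\mu_0=p+1-a,\qquad\lambda_{x1}=k-x-b,\qquad\lambda_{x0}=k-x-q+b.
\end{equation}

Let $H_{xy}(p,s)$ count the $k$-sets of type $xy$ with at least $s$ points in $\{2,\ldots,p+1\}$. It is nonincreasing in $s$, and
\begin{equation}\label{eq:uH}
u(p,a,b)=\sum_{x,y}\max\bigl\{0,\ H_{xy}(p,\lambda_{xy})-H_{xy}(p,\mu_x)\bigr\}.
\end{equation}
For $p\le n-3$ and every integer $s$, we have
\begin{equation}\label{eq:urn}
H_{xy}(p,s)=\pi_{p+1}(s)\,H_{xy}(p+1,s+1)+\bigl(1-\pi_{p+1}(s)\bigr)H_{xy}(p+1,s).
\end{equation}
To see this, sort the sets by their number of points in $\{2,\ldots,p+2\}$. Those with more than $s$ points there are all counted on the left, and those with fewer are not. Those with exactly $s$ are counted when they omit $p+2$. By symmetry, this happens for a proportion $1-\pi_{p+1}(s)$ of them.

So one threshold can be moved at random without changing its expected count. The maximum in \eqref{eq:uH} causes a difficulty when $\lambda_{xy}=\mu_x$, since independent moves could then open a gap between the two thresholds. The coupling in the next proof prevents this.

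\begin{lemma}\label{lem:move}
Suppose that \eqref{eq:range} holds with $2a<p$ and $0<2b<q$. Then there are $a'\in\{a,a+1\}$ and $b'\in\{b-1,b\}$ such that
\[
u(p+1,a',b')\le u(p,a,b).
\]
\end{lemma}
\begin{proof}
All four choices satisfy \eqref{eq:range} with $p+1,q-1$ in place of $p,q$. Write $\pi=\pi_{p+1}$. Choose $a'$ and $b'$ at random, and name the events
\[
E_1=\{a'=a+1\},\quad E_0=\{a'=a\},\quad G_1=\{b'=b-1\},\quad G_0=\{b'=b\}.
\]
Let $\mu'_x$ and $\lambda'_{xy}$ be the thresholds \eqref{eq:thresholds} for the new parameters. Substitution gives
\begin{equation}\label{eq:update}
\mu'_x=\mu_x+\mathbf1_{E_x},\qquad\lambda'_{xy}=\lambda_{xy}+\mathbf1_{G_y}.
\end{equation}

We prescribe $\PP(E_1)=\pi(a)$ and $\PP(G_1)=\pi(\lambda_{01})$. Note that
\[
\mu_0+\mu_1=p+1,\qquad\lambda_{01}+\lambda_{00}=2k-q=p+2-c\le p+1,\qquad\lambda_{1y}<\lambda_{0y}.
\]
Together with \eqref{eq:pi}, these relations give
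\begin{equation}\label{eq:marginals}
\PP(E_x)=\pi(\mu_x),\qquad\PP(G_y)\ge\pi(\lambda_{xy})\qquad(x,y\in\{0,1\}).
\end{equation}

Next we choose the joint distribution. Put $\delta_{xy}=\mu_x-\lambda_{xy}$. From \eqref{eq:thresholds},
\[
\delta_{0y}-\delta_{1y}=p-2a>0,\qquad\delta_{x0}-\delta_{x1}=q-2b>0,\qquad\delta_{10}+\delta_{01}=c>0.
\]
Hence at most one of the four numbers $\delta_{xy}$ is zero. If none is, let $a'$ and $b'$ be independent. If $\delta_{xy}=0$, then $\PP(E_x)\le\PP(G_y)$ by \eqref{eq:marginals}, and we couple $a'$ and $b'$ so that $E_x\subseteq G_y$.

We compare the terms of \eqref{eq:uH} before and after the change. If $\delta_{xy}<0$, then $\lambda'_{xy}\ge\mu'_x$ by \eqref{eq:update}. If $\delta_{xy}=0$, the same holds by the coupling. In both cases the term is zero and stays zero.

If $\delta_{xy}>0$, then $\lambda'_{xy}\le\mu'_x$ for every outcome. The new term is therefore $H_{xy}(p+1,\lambda'_{xy})-H_{xy}(p+1,\mu'_x)$. By \eqref{eq:urn}--\eqref{eq:marginals} and the monotonicity of $H_{xy}$ in its second argument,
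\[
\EE\,H_{xy}(p+1,\lambda'_{xy})\le H_{xy}(p,\lambda_{xy}),\qquad
\EE\,H_{xy}(p+1,\mu'_x)=H_{xy}(p,\mu_x).
\]
Summing over the four types gives $\EE\,u(p+1,a',b')\le u(p,a,b)$, so some outcome has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Apply Lemma~\ref{lem:move} as long as its hypotheses hold. Each application decreases $q$ and does not increase $u(p,a,b)$. We stop with $2a=p$, $2b=q$ or $b=0$. In the first case $\A=\M([p+1])$. In the second, $\B=\M([n]\setminus[p+1])$. In the third, $\B=\M(\{n\})$. In each case \eqref{eq:stop} gives $u(p,a,b)\ge U$.
\end{proof}

\section{Comparison with the classical constructions}\label{sec:comparison}
\begin{proof}[Proof of Theorem~\ref{thm:never}]
(i). We may assume that $|P|\ge3$. Write $|R|=2b+1$. If $b\ge k$, the claim follows from \eqref{eq:empty}. Otherwise, use the notation of Section~\ref{sec:majority} and consider the maximal intersecting family
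\[
\G=\{S\subseteq L:|S\cap P|>|P|/2\}.
\]
Suppose that $u(\M(P),\M(R))\le U_b$. By Lemma~\ref{lem:levels}, the $h$-element members of $\G$ are all the $h$-subsets of $L$ through some point $x$. This point is unique, since $h<\ell$. As $\G$ is invariant under permutations of $P$, we have $x\notin P$.

Take an $h$-element member of $\G$ and replace $x$ by a point of $L$ outside that member. Its intersection with $P$ does not shrink, so we obtain an $h$-element member of $\G$ omitting $x$. This is a contradiction. Hence $(\A_b,\B_b)$ leaves strictly fewer sets uncovered than $(\M(P),\M(R))$.

(ii). Take $b=\lfloor2k/5\rfloor$. By \eqref{eq:U},
\[
U_b=\binom{n-1}k\,\PP(b-c<X\le b),
\]
where $X$ is the number of points that a uniformly random $k$-subset of an $(n-1)$-set has in a fixed $(2b+1)$-subset. For $c\le0.51\sqrt k$, the mean of $X$ is $b-c/5+O(1)$ and its variance is $(1+o(1))\,3k/25$. Also $\binom{n-1}k=(2+o(1))\,U_0$.

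Put $z=c/\sqrt{3k}$, and let $\Phi$ be the standard normal distribution function. The central limit theorem for the hypergeometric distribution gives, uniformly in $c\le0.51\sqrt k$,
\[
\frac{U_b}{U_0}=2\bigl(\Phi(z)-\Phi(-4z)\bigr)+o(1).
\]
The main term increases with $z$, and $z<0.295$. Since $\Phi(0.295)<0.6161$ and $\Phi(-1.18)>0.1189$, the main term is less than $0.995$. Thus $U_b<U_0$ for all sufficiently large $k$.
\end{proof}

\end{document}
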